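\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\newcommand{\divg}{{\rm div}\,}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dm}{\,\mathrm{d}\mathfrak m}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{Global existence and exponential decay of classical axisymmetric solutions to two-dimensional Saint-Venant type equations without the BD relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the barotropic Navier--Stokes equations in a disk with a no-slip wall, viscosities $\mu=\rho^\alpha$ and $\lambda=\beta\rho^\alpha$, and pressure exponent $\gamma\ge1$. For large axisymmetric data with swirl, global classical solutions were known under the BD relation $\beta=2(\alpha-1)$, with $1/2<\alpha\le1$ and $\gamma>1$. We treat $1/2\le\alpha\le1$ and $\beta\ge-1$, except for the single pair $(\alpha,\beta)=(1,-1)$. For the gradient stress, and for any stress with a positive rotational viscosity, the solution is global throughout this range. For the symmetric stress it is global if $\beta\le2(\alpha-1)$ or $\alpha=1/2$. In the other cases the density is bounded above, and only vacuum can end the solution. Every global solution converges exponentially to equilibrium. The bound $\alpha\le1$ is sharp for each $\gamma>1$: if $1<\alpha\le\gamma$, some smooth solutions form vacuum in finite time.
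\end{abstract}
\tableofcontents

\section{Introduction}

This paper concerns the system
\begin{equation}\label{model}
\left\{\begin{aligned}
&\rho_t+\divg(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+\nabla P=\divg(2\mu\,\mathcal Tu)+\nabla(\lambda\,\divg u)
\end{aligned}\right.
\end{equation}
in the disk $\Omega=B_R\subset\mathbb R^2$, with
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u|_{\partial\Omega}=0 .
\end{equation}
Here $\mathcal Tu=\mathbb Du+\sigma\mathbb Au$, where $\mathbb Du$ and $\mathbb Au$ are the symmetric and antisymmetric parts of $\nabla u=(\partial_ju_i)$, and $0\le\sigma\le1$. The symmetric stress is $\sigma=0$ and the gradient stress is $\sigma=1$. The constitutive laws are
\[
P=a\rho^\gamma,\qquad \mu=\rho^\alpha,\qquad \lambda=\beta\rho^\alpha,\qquad a>0,\quad\gamma\ge1,\quad\beta\ge-1 .
\]
The condition $\beta\ge-1$ says that the bulk viscosity $\mu+\lambda$ is nonnegative. The Bresch--Desjardins (BD) relation is $\beta=2(\alpha-1)$. Viscous Saint-Venant models have $\alpha=1$ and $\gamma=2$.

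With constant viscosities, large data are known to generate global weak solutions \cite{Lions,FNP}, while smooth solutions may implode in three dimensions \cite{MRRS}. In two dimensions, global regularity for large data holds when $\mu$ is constant and $\lambda$ grows fast enough with the density. This goes back to Vaigant and Kazhikhov \cite{VK}; see Huang and Meng \cite{HM} for axisymmetric flows in a disk.

When $\mu$ vanishes at vacuum, the density must be bounded from below as well as from above. Most results in this setting use the entropy of Bresch and Desjardins \cite{BD}, and hence the BD relation. For radial flows without swirl, global classical solutions were obtained in various ranges of exponents by Huang, Meng and Zhang \cite{HMZ}, Gu and Huang \cite{GH}, Chen, Zhang and Zhu \cite{CZZ}, and Lei and Liang \cite{LL}. The last paper also proves exponential decay in a disk. For a range of exponents $\alpha>1$, Huang and B.~Li \cite{HL} found that vacuum can form at the wall of a three-dimensional ball.

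Two recent papers are closest to ours. Huang, Lei and Meng \cite{HLM} allow swirl. Under the BD relation, with $1/2<\alpha\le1$, $\gamma>1$ and $\sigma\in\{0,1\}$, they prove global existence, uniform density bounds, and convergence to equilibrium without a rate. K.~Li \cite{Li} drops the BD relation but excludes swirl. That paper gives global existence, and exponential decay in the disk, for $1/2\le\alpha\le1$, $\beta\ge-1$ and $\gamma\ge1$. It lists flows with swirl as an open problem. Here we allow swirl and drop the BD relation at the same time.

\subsection{Notations and main results}

We write $r=|x|$, $\norm f_q$ for the $L^q(\Omega)$ norm, $\dot f=f_t+u\cdot\nabla f$, and $f_\pm=\max\{\pm f,0\}$. The mean of $\rho_0$ is $\bar\rho$. A pair $(\rho,u)$ is axisymmetric if
\[
\rho=\rho(r,t),\qquad u=U(r,t)e_r+W(r,t)e_\theta .
\]
The initial data are called \emph{admissible} if they are axisymmetric, $(\rho_0,u_0)\in H^3$, $\inf\rho_0>0$, $u_0\in H_0^1$, and the value of $u_t$ at $t=0$ computed from \eqref{model} belongs to $H_0^1$.

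\begin{definition}
A classical solution on $[0,T_*)$ is an axisymmetric solution of \eqref{model}--\eqref{data} with $\rho>0$ such that, for every $T<T_*$,
\begin{gather*}
\rho\in C([0,T];H^3),\quad\rho_t\in C([0,T];H^2),\quad u\in C([0,T];H^3)\cap L^2(0,T;H^4),\\
u_t\in C([0,T];H_0^1)\cap L^2(0,T;H^2),\quad u_{tt}\in L^2(0,T;L^2).
\end{gather*}
\end{definition}

The first two theorems concern the range
\begin{equation}\label{range}
\tfrac12\le\alpha\le1,\qquad\beta\ge-1,\qquad(\alpha,\beta)\ne(1,-1),\qquad\gamma\ge1 .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{range} and at least one of the conditions
\[
\text{\rm(a) }\sigma>0,\qquad\text{\rm(b) }\beta\le2(\alpha-1),\qquad\text{\rm(c) }\alpha=\tfrac12 .
\]
For all admissible data, \eqref{model}--\eqref{data} has a unique global classical solution. There are constants $C,c>0$ such that, for all $t\ge0$,
\begin{equation}\label{concl}
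C^{-1}\le\rho\le C,\qquad\norm{\rho(t)-\bar\rho}_{W^{1,\infty}}+\norm{u(t)}_{H^2}\le Ce^{-ct}.
\end{equation}
\end{theorem}

\begin{theorem}\label{rest}
Assume \eqref{range}, and suppose that none of {\rm(a)--(c)} holds. For all admissible data, the maximal classical solution satisfies $\sup_{\Omega\times[0,T_*)}\rho<\infty$. If $T_*<\infty$, then $\inf_{\Omega\times[0,T_*)}\rho=0$. If $T_*=\infty$, then \eqref{concl} holds.
\end{theorem}

\begin{theorem}\label{blow}
Let $1<\alpha\le\gamma$, $\beta\ge-1$ and $0\le\sigma\le1$. There are smooth admissible data for which $T_*<\infty$, the functions $\rho$, $u$ and $\nabla\rho^{\alpha-1}$ are bounded on $\Omega\times[0,T_*)$, and $\inf_{\Omega\times[0,T_*)}\rho=0$.
\end{theorem}

\begin{remark}
The main theorem of \cite{HLM} lies on the boundary $\beta=2(\alpha-1)$ of case {\rm(b)}. Even there, Theorem \ref{main} adds the endpoints $\alpha=1/2$ and $\gamma=1$ and the exponential rate. A BD law has nonnegative bulk viscosity exactly when $\alpha\ge1/2$. So, among such laws with $\alpha\le\gamma$, all axisymmetric solutions are global if and only if $\alpha\le1$.
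\end{remark}

\begin{remark}
Flows without swirl do not depend on $\sigma$. Case {\rm(a)} therefore contains the global existence theorem of \cite{Li} in the disk, except at $(\alpha,\beta)=(1,-1)$. For flows without swirl, \cite{Li} also treats that point, decay in $H^3$, and the whole plane.
\end{remark}

\begin{remark}
We have not been able to exclude vacuum in Theorem \ref{rest}. This case includes Marche's model \cite{Marche}, for which $\sigma=0$, $\alpha=1$ and $\beta=\gamma=2$. The obstacle is that the symmetric stress does not damp a rigidly rotating core. The pair $(\alpha,\beta)=(1,-1)$ with swirl, and the range $\alpha>\gamma$, are also left open.
\end{remark}

\subsection{Main ideas of the proof}

Put $\nu=2+\beta$ and $\vt=1-2\alpha/\nu$, so that the BD relation is $\vt=0$. As in \cite{Li}, we use the effective velocity $V=U+\nu\rho^{\alpha-2}\rho_r$ with the weight $r^{-\vt}$. Along particle paths, $r^{-\vt}V$ is driven by the pressure and by $r^{-1-\vt}(W^2-\vt U^2)$.

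For $\vt\le0$ the last term is nonnegative, and $U$ and $V$ can be bounded from below by comparison. The barrier is proportional to the supremum of $r^{1-\vt}\rho^{\gamma-\alpha}$. For $\vt<0$, the pressure energy near the point where this supremum is attained is at least $c\rho^{2\alpha-1}$, which bounds the supremum. Lower comparisons appear in \cite{HLM} for $\vt=0$ and in \cite{Li} for $\vt<0$. We also adapt the mass comparison and the barrier near the center from \cite{HLM}.

For $\vt>0$ we follow the plan of \cite{Li}, which combines a weighted quadratic functional with a moment of the inward velocity and separates high from low densities. Swirl requires three changes. First, the coefficients of the functional are chosen so that it dissipates all of $\nabla u$, even for $\sigma=0$, and its cubic terms are harmful only where $U<0$. Second, the centrifugal force dissipates the inward moment, and this absorbs the mixed term $U_-W^2$. Third, the pointwise bound on $r^2P$ used in \cite{Li} comes from an upper estimate for $V$, which swirl spoils. We replace it by a space-time estimate obtained from a virial identity, and remove the large part of the pressure by a corrector in the spirit of Hoff \cite{Hoff}. To exclude vacuum, we then bound $U_-$, $W$, $V_+$, $U$ and $V_-$ in this order.

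For $\alpha>1$ we use the mechanism of \cite{HL}, a negative effective velocity at the wall. Our proof compares the mass near the wall with a receding porous-medium profile.

\section{Preliminary estimates}

The operator $L=(1+\sigma)\Delta+(1-\sigma+\beta)\nabla\divg$ is strongly elliptic. The standard local theory for positive density therefore applies; see \cite{CK}, \cite[Lemma 2.1]{HLM} and \cite[Proposition 2.1]{Li}. We use it in the following form.

\begin{lemma}[Local existence]\label{local}
Let $\alpha>0$. Admissible data generate a unique classical solution, on a time interval whose length depends only on the parameters, $\inf\rho_0$ and $\norm{(\rho_0,u_0)}_{H^3}$.
\end{lemma}

A rescaling, which changes only $a$, lets us take $R=1$. We omit the factor $2\pi$, so that $\dd x=r\dd r$. Let $T_*$ be the maximal existence time and let $T<T_*$. The constants $C,c>0$ depend on the parameters and the data, but not on $T$. A constant $C(T)$ stays bounded when $T$ does. We assume \eqref{range} until Section \ref{sec:blow}, and set
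\begin{gather*}
p=1-\frac2\nu,\qquad s=\frac{1-\sigma}{1+\sigma},\qquad\vt=1-\alpha(1-p),\qquad j=\frac{1+\vt}2,\\
\kappa=\rho^{\alpha-1},\qquad g=\frac{a\gamma}\nu\rho^{\gamma-\alpha},\qquad Q=\nu\rho^{\alpha-2}\rho_r,\\
V=U+Q,\qquad Z=r^{-\vt}V,\qquad F=\frac{W^2}r .
\end{gather*}
Then $-1\le p<1$, $|\vt|<1$, $\nu\mu_r=\alpha\rho Q$ and $P_r=\rho gQ$. Moreover,
\begin{equation}\label{logrho}
|(\log\rho)_r|=\nu^{-1}\rho^{1/2-\alpha}\sqrt\rho\,|Q|,
\end{equation}
which is at most $\sqrt\rho\,|Q|$ where $\rho\ge1$. On $[0,T]$ we have $u=O(r)$ and $Q=O(r^\chi)$ for every $\chi<1$. The derivatives used in the pointwise arguments below are continuous for $r>0$.

The momentum equation reads
\begin{equation}\label{mom}
\rho(\dot U-F)+P_r=\nu\mathcal L_pU,\qquad\rho\Big(\dot W+\frac{UW}r\Big)=(1+\sigma)\mathcal L_{-s}W,
\end{equation}
where $\mathcal L_bf=\mu(f_{rr}+f_r/r-f/r^2)+\mu_r(f_r+bf/r)$. For $\varphi$ vanishing at the wall,
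\begin{equation}\label{weak}
-\int\varphi\,\mathcal L_bf\dd x=\int\mu\Big[\Big(f_r+\frac{bf}r\Big)\varphi_r+\Big(bf_r+\frac fr\Big)\frac\varphi r\Big]\dd x .
\end{equation}
The continuity equation gives $\dot Q=QU/r-\nu\rho^{-1}(\mu\,\divg u)_r$. Also, $\nu\mathcal L_pU=\nu(\mu\,\divg u)_r-(1-\vt)\rho QU/r$. Hence
\begin{equation}\label{Veq}
\dot V=F-gQ+\frac{\vt QU}r,\qquad\dot Z+gZ=gr^{-\vt}U+r^{-2j}(W^2-\vt U^2).
\end{equation}

Let $|k|<1$ and $f=\pm U$. If $f/r^k$ has a positive interior maximum in $r$, then $f_r=kf/r$ and $f_{rr}\le k(k-1)f/r^2$ at that point, and so
\begin{equation}\label{CU}
f_t\le\Big[-\frac{\nu(1-k^2)\kappa}{r^2}+\frac{\alpha(k+p)Q-kU}r\Big]f\pm(F-gQ).
\end{equation}
In the same way, at a positive interior maximum of $|W|/r^k$,
\begin{equation}\label{CW}
|W|_t\le\Big[-\frac{(1+\sigma)(1-k^2)\kappa}{r^2}+\frac{(1+\sigma)\frac\alpha\nu(k-s)Q-(1+k)U}r\Big]|W| .
\end{equation}
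These quotients vanish at $r=0$ and $r=1$. Their maxima, when positive, are locally Lipschitz in time, and we differentiate them almost everywhere.

The relative energy and its dissipation are
\begin{gather*}
\mathcal E=\int\Big(\frac12\rho|u|^2+\rho\int_{\bar\rho}^\rho\frac{P(\xi)-P(\bar\rho)}{\xi^2}\dd\xi\Big)\dd x,\\
\begin{aligned}
D=\int\mu\Big[&\Big(U_r-\frac Ur\Big)^2+(\nu-1)\Big(U_r+\frac Ur\Big)^2\\
&+\Big(W_r-\frac Wr\Big)^2+\sigma\Big(W_r+\frac Wr\Big)^2\Big]\dd x .
\end{aligned}
\end{gather*}
From $\mathcal E'+D=0$ and conservation of mass,
\begin{equation}\label{energy}
\sup_{t\le T}\int(\rho|u|^2+P)\dd x+\int_0^TD\dd t\le C .
\end{equation}
Integrating $(U/r)_r$ and $(W/r)_r$ from the wall gives
\begin{equation}\label{hardy}
|u(r,t)|^2\le D(t)\,r^2\int_r^1\frac{\dd\xi}{\mu(\xi,t)\,\xi^3}.
\end{equation}

We next record three weighted identities. Let $\dm=\rho r^{-2\vt}\dd x$ and
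\[
\mathfrak q_b(f)=f_r^2+2(b-\vt)\frac{ff_r}r+(1-2b\vt)\frac{f^2}{r^2},\qquad\mathfrak n(f)=\frac{ff_r}r-\vt\frac{f^2}{r^2}.
\]
Then $\mathfrak q_b+2\tau\mathfrak n=\mathfrak q_{b+\tau}$, and $\mathfrak q_b$ is positive definite in $(f_r,f/r)$ if $b^2+\vt^2<1$.

\begin{lemma}[Weighted identities]
With $\Gamma=\int r^{-1}U(W^2-\vt U^2)\dm$, we have
\begin{align}
\frac12\ddt\int V^2\dm&=\Gamma-\int gQV\dm-\frac{2\nu}\alpha\int\mu r^{-2\vt}\big(\mathfrak n(W)-\vt\mathfrak n(U)\big)\dd x,\label{I1}\\
\frac12\ddt\int U^2\dm&=\Gamma-\int gQU\dm-\nu\int\mu r^{-2\vt}\mathfrak q_p(U)\dd x,\label{I2}\\
\frac12\ddt\int W^2\dm&=-(1+\vt)\int\frac{UW^2}r\dm-(1+\sigma)\int\mu r^{-2\vt}\mathfrak q_{-s}(W)\dd x.\label{I3}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{I2} and \eqref{I3}, test \eqref{mom} by $r^{-2\vt}U$ and $r^{-2\vt}W$ and use \eqref{weak}. For \eqref{I1}, test the equation for $Z$ by $\rho Z$ and write $V=U+Q$. Then use, for $f=U$ and $f=W$,
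\[
\int\frac{Qf^2}r\dm=\frac\nu\alpha\int_0^1\mu_rr^{-2\vt}f^2\dd r=-\frac{2\nu}\alpha\int\mu r^{-2\vt}\mathfrak n(f)\dd x.\qedhere
\]
\end{proof}

The next lemma is a variant of \cite[Lemma 2.3]{HLM}.

\begin{lemma}[Decay of the energy]\label{decay}
Suppose that $\rho\le C$ on $[0,T_*)$. Then $\mathcal E$ is comparable to $\int\rho|u|^2\dd x+\norm{\rho-\bar\rho}_2^2$, and the following hold.

{\rm(i)} If $T_*=\infty$ and $\int_0^\infty\!\int\rho|u|^2\dd x\dd t<\infty$, then $\mathcal E(t)\to0$.

{\rm(ii)} If $\int\rho|u|^2\dd x\le CD$, then $\mathcal E(t)+\int_t^{T_*}D\le Ce^{-ct}$.
\end{lemma}
\begin{proof}
The first assertion follows from the strict convexity of the pressure potential. Let $B=r^{-1}\int_0^r(\rho-\bar\rho)\xi\dd\xi$. Then $B(1,t)=0$, $B_t=-\rho U$ and $|B_r|+|B|/r\le C$. Also, $\norm{\nabla(Be_r)}_2=\norm{\rho-\bar\rho}_2$. Testing the radial equation by $B$ gives
\begin{align*}
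\ddt\int\rho UB\dd x={}&\int\Big[(P-P(\bar\rho))(\rho-\bar\rho)+\rho U^2B_r+\rho FB-\rho^2U^2\Big]\dd x\\
&+\nu\int B\,\mathcal L_pU\dd x .
\end{align*}
The last term is bounded by $CD^{1/2}\norm{\rho-\bar\rho}_2$, by Cauchy--Schwarz for the nonnegative form \eqref{weak}. The right-hand side is therefore at least $c\mathcal E-CD-C\int\rho|u|^2\dd x$, while $|\int\rho UB\dd x|\le C\mathcal E$. In case (i), the nonincreasing function $\mathcal E$ is integrable in time. In case (ii), for small $\ve$, the function $\mathcal E_\ve=\mathcal E-\ve\int\rho UB\dd x$ is comparable to $\mathcal E$ and satisfies $\mathcal E_\ve'\le-c\mathcal E_\ve$.
\end{proof}

The rest of the proof of Theorem \ref{main} consists in checking the hypothesis of the following proposition.

\begin{proposition}[Continuation and decay]\label{cont}
Suppose that, for some $\eta>0$,
\begin{equation}\label{hyp}
C^{-1}\le\rho\le C,\qquad\int r^{-2\eta}|\nabla\rho|^2\dd x\le C\qquad\text{on }[0,T_*).
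\end{equation}
Then $T_*=\infty$ and \eqref{concl} holds.
\end{proposition}
\begin{proof}
Time integrals over $(t,t+1)$ are truncated at $T_*$. Since $\int UU_r\dd r=\int WW_r\dd r=0$, we have $D\ge c\norm{\nabla u}_2^2$. Thus Lemma \ref{decay}(ii) applies. Axisymmetric fields satisfy $\norm u_\infty\le C\norm{\nabla u}_2$. The radial function $|\nabla u|$ is at most $C(1+|\log r|)^{1/2}\norm u_{H^2}$. Together with one-dimensional interpolation away from the center, this gives
\[
\norm{r^\eta\nabla u}_\infty\le\ve\norm u_{H^2}+C_\ve\norm{\nabla u}_2 .
\]

\emph{Step 1.} Dividing the momentum equation by $\mu$, we get
\begin{equation}\label{par}
\kappa^{-1}u_t-Lu=G,\qquad|G|\le C\big(|u||\nabla u|+|\nabla\rho||\nabla u|+|\nabla\rho|\big).
\end{equation}
We test by $u_t$ and use the $H^2$ estimate for $L$ and the inequalities above. With $\norm u_L^2=-\int u\cdot Lu\dd x\simeq\norm{\nabla u}_2^2$, the result is
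\begin{equation}\label{H1}
\ddt\norm u_L^2+c\big(\norm{u_t}_2^2+\norm u_{H^2}^2\big)\le C\big(1+\norm{\nabla u}_2^2\big)\norm{\nabla u}_2^2+C\norm{\nabla\rho}_2^2 .
\end{equation}
By the uniform Gronwall lemma, $\norm{\nabla u(t)}_2+\int_t^{t+1}\norm u_{H^2}^2\le C$.

\emph{Step 2.} Let $\chi=(1+|\vt|)/2<1$. Interpolation between $L^2$ and $H^2$ gives $\int_t^{t+1}\norm u_{C^\chi}^2\le Ce^{-ct}$. The source in the equation for $Z$ is at most $C(\norm u_{C^\chi}+\norm u_{C^\chi}^2)$, and $g\ge c$. Hence $\norm Z_\infty\le Ce^{-ct}$. Fixing $q>2$ with $q\vt>-2$, we obtain $\norm{\nabla\rho}_q\le Ce^{-ct}$.

\emph{Step 3.} Now \eqref{H1} gives $\norm{\nabla u}_2^2+\int_t^{t+1}(\norm{u_t}_2^2+\norm u_{H^2}^2)\le Ce^{-ct}$. Differentiate the momentum equation in \eqref{model} in time and test by $u_t$. We use $\norm{u_t}_\infty\le C\norm{\nabla u_t}_2$, $|\rho_t|\le C(|\nabla u|+|\nabla\rho|)$ and $\norm{\rho_t\nabla u}_2\le C\norm u_{H^2}$. This yields
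\[
\ddt\int\rho|u_t|^2\dd x+c\norm{\nabla u_t}_2^2\le C\big(\norm{u_t}_2^2+\norm u_{H^2}^2+\norm{\nabla\rho}_2^2\big).
\]
By the $H^2$ and $W^{2,q_1}$ estimates for \eqref{par}, with $2<q_1<q$,
\[
\norm{u_t}_2^2+\norm u_{H^2}^2+\int_t^{t+1}\big(\norm{\nabla u_t}_2^2+\norm{\nabla u}_\infty^2\big)\le Ce^{-ct}.
\]
Since $|\dot V+gV|\le C\norm{\nabla u}_\infty(1+|V|)$, it follows that $\norm V_\infty+\norm{\nabla\rho}_\infty\le Ce^{-ct}$. This proves \eqref{concl} on $[0,T_*)$.

\emph{Step 4.} Suppose that $T_*<\infty$. Elliptic regularity and the continuity equation give
\begin{gather*}
\norm u_{H^3}\le C\big(1+\norm{\nabla u_t}_2+(1+\norm{\nabla u}_\infty)\norm{\nabla^2\rho}_2\big),\\
\ddt\norm{\nabla^2\rho}_2\le C\big(\norm{\nabla u}_\infty\norm{\nabla^2\rho}_2+\norm u_{H^3}\big).
\end{gather*}
So $\rho\in L^\infty H^2$ and $\rho_t\in L^\infty H^1$, and therefore $G_t-(\kappa^{-1})_tu_t\in L^2L^2$. Testing the time derivative of \eqref{par} by $u_{tt}$ gives $u_t\in L^\infty H^1\cap L^2H^2$. Thus $u\in L^\infty H^3$. Finally,
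\[
\norm u_{H^4}\le C\big(1+\norm{u_t}_{H^2}+\norm\rho_{H^3}\big),\qquad\ddt\norm\rho_{H^3}\le C\big(\norm\rho_{H^3}+\norm u_{H^4}\big),
\]
so $\rho\in L^\infty H^3$. Lemma \ref{local} extends the solution beyond $T_*$, a contradiction.
\end{proof}

\section{Bulk viscosity at most the BD value}\label{sec:neg}

In this section $-1<\vt\le0$ and $0\le\sigma\le1$. Then $p\le0$. If $\vt<0$, then $p<0$ and $\alpha>1/2$.

\subsection{A weighted entropy}

\begin{lemma}\label{bd}
We have $\int Q^2\dm\le C$ and $\int_0^T\!\int\mu|u|^2\dd x\dd t\le C$. Moreover, $\rho\le C$ for $r\ge1/2$. If $\vt=0$, then $\rho\le C_\ve r^{-\ve}$ for every $\ve>0$.
\end{lemma}
\begin{proof}
Subtracting \eqref{I2} from \eqref{I1} cancels the cubic terms:
\[
\frac12\ddt\int(V^2-U^2)\dm+\int gQ^2\dm=\nu\int\mu r^{-2\vt}\Big[\mathfrak q_p(U)+\frac{2\vt}\alpha\mathfrak n(U)-\frac2\alpha\mathfrak n(W)\Big]\dd x .
\]
Write $f^\circ=f_r-f/r$, so that $\mathfrak n(f)=f^\circ f/r+(1-\vt)f^2/r^2$. Then
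\[
-\mathfrak n(W)\le C(W^\circ)^2-cW^2/r^2 .
\]
If $\nu>1$, then $D$ controls $\int\mu(U_r^2+U^2/r^2)\dd x$. If $\nu=1$, then $\mathfrak q_p(U)=(U^\circ)^2-2\vt U^\circ U/r$, and the terms in $U$ are at most $C(U^\circ)^2-c|\vt|U^2/r^2$. Since $r^2\le r^{-2\vt}\le1$, integration in time and \eqref{energy} give the first two bounds. The only exception is the bound for $\int_0^T\!\int\mu U^2$ when $\nu=1$ and $\vt=0$.

By \eqref{logrho}, $(\log\rho)_+$ has bounded oscillation on $[1/2,1]$. For $\vt=0$ its oscillation on $[r,1]$ is at most $C|\log r|^{1/2}$. With conservation of mass, this proves the pointwise bounds.

In the exceptional case $\alpha=1/2$, so \eqref{logrho} bounds the oscillation of $\log\rho$ itself. The upper bound just proved keeps half of the mass outside a fixed disk. Hence $\rho\ge c_\ve r^\ve$, and \eqref{hardy} gives $\int\mu|u|^2\dd x\le CD$.
\end{proof}

\subsection{Lower bounds for the radial velocities}

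We first show that a large density cannot drop too quickly in the outward direction.

\begin{lemma}\label{drop}
Let $\vt<0$ and $0<\theta<1$. Suppose that, at some time, $V\ge-Ar^\vt$. Let $0<r_0\le1/2$ and $\rho_*=\rho(r_0)\ge C_\theta$. If $\rho\le\theta\rho_*$ somewhere in $[r_0,2r_0]$, then $\rho\ge\theta\rho_*$ on an interval $J\subset[r_0,2r_0]$ with
\[
|J|\ge c_\theta\,\rho_*^{\alpha-1}r_0^{-\vt}/A .
\]
The constants $C_\theta$ and $c_\theta$ do not depend on $A$.
\end{lemma}
\begin{proof}
Choose $J$ on which $\rho$ passes from $\rho_*$ to $\theta\rho_*$ while staying between these values. By \eqref{energy} and Cauchy--Schwarz,
\[
c\rho_*^{\alpha-1}\le-\int_JQ\dd r\le Ar_0^\vt|J|+\int_J|U|\dd r\le Ar_0^\vt|J|+C\rho_*^{-1/2}.
\]
Since $\alpha>1/2$, the last term is absorbed when $\rho_*$ is large.
\end{proof}

\begin{lemma}\label{lower}
There is a constant $A$, independent of $T$, such that $U\ge-Ar^\vt$ and $V\ge-Ar^\vt$.
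\end{lemma}
\begin{proof}
Let $\vt<0$, and let $G_T$ be the maximum of $gr^{1-\vt}$ on $[0,1]\times[0,T]$. Take $A=C_0(1+G_T)$, with $C_0\ge1/(\alpha|\vt+p|)$ so large that both inequalities are strict at $t=0$. Consider the first time at which one of them becomes an equality.

If $U=-Ar^\vt$ at some point, the point is interior and $Q\ge0$ there. Apply \eqref{CU} with $k=\vt$ and $f=-U$. The coefficient of $Q$ is $\alpha(\vt+p)f/r+g\le0$, and the sum of the other terms is negative. Thus $f_t<0$, which is impossible at a first contact.

If $Z=-A$ at some point, then $Q\le0$ there. Also $UZ_r=0$, whether or not the point is on the wall. By \eqref{Veq}, $Z_t=r^{-\vt}(F-gQ+|\vt|U^2/r)$. This is positive because $U$ and $Q$ cannot both vanish, and we again have a contradiction.

It remains to bound $G_T$. We may assume that $G_T\ge1$ and $\gamma>\alpha$. Let $G_T$ be attained at radius $r_0$, where the density is $\rho_*$. By Lemma \ref{bd} we may assume that $r_0\le1/2$ and that $\rho_*$ is large. Maximality gives $\rho(2r_0)\le\theta\rho_*$ with $\theta=2^{-(1-\vt)/(\gamma-\alpha)}$. Since $A\le C\rho_*^{\gamma-\alpha}r_0^{1-\vt}$, Lemma \ref{drop} yields
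\[
C\ge\int P\dd x\ge c\rho_*^\gamma r_0|J|\ge c\rho_*^{2\alpha-1}.
\]
Hence $\rho_*\le C$ and $G_T\le C$.

For $\vt=0$ we argue as in \cite[Lemma 5.1]{HLM}, with the barriers $U\ge-\phi$ and $V\ge-A$, where $\phi=A(1-r^{3/4}/8)$. By Lemma \ref{bd} we can choose $A$ so large that $\alpha|\phi'|\ge g$ and the inequalities are strict at $t=0$. At a first contact for $V$ we have $Q<0$, so $V_t=F-gQ>0$. At a first contact for $U$ we have $Q\ge\phi-A=-\frac43r|\phi'|$, and $U_{rr}+U_r/r-U/r^2\ge0$. As $\alpha p=\alpha-1$, it follows that
\[
U_t\ge\phi|\phi'|+Q\Big(\alpha|\phi'|+\frac{(1-\alpha)\phi}r-g\Big)\ge|\phi'|\Big(\frac\phi3-\frac A8\Big)>0 .
\]
Both contacts are impossible.
\end{proof}

\subsection{An upper bound for the density}

\begin{lemma}\label{upper}
We have $\rho\le C$. In particular, $\kappa\ge c$ and $g\le C$.
\end{lemma}
\begin{proof}
We adapt \cite[Lemma 5.2]{HLM}. The enclosed mass $y=\int_0^r\rho\xi\dd\xi$ satisfies $y_t=r\rho(Q-V)$. Let $\varrho>0$ solve $\nu\varrho^{\alpha-2}\varrho'=-Ar^\vt$, and put $\Psi=\int_0^r\varrho\xi\dd\xi$.

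We claim that $\Psi(1)\to\infty$ as $\varrho(0)\to\infty$. For $\alpha=1$, $\Psi$ is proportional to $\varrho(0)$. For $\alpha<1$, $\varrho$ increases to a multiple of $r^{-(1+\vt)/(1-\alpha)}$, and $1+\vt\ge2(1-\alpha)$ because $\nu\ge1$. This proves the claim.

Fix $\varrho(0)$ so that $2\Psi(1)\ge\norm{\rho_0}_\infty$. Since $\varrho$ decreases, $y\le\Psi$ at $t=0$, and hence at $r=0$ and $r=1$ for all times. At a first contact of $y$ with $\Psi+\ve e^t$ we would have $\rho=\varrho$ and $\rho_r\le\varrho'$. Then $Q\le-Ar^\vt\le V$ and $y_t\le0$, a contradiction. Thus $y\le Cr^2$.

If $\vt=0$, then $(\log\rho)_+$ has bounded oscillation on each interval $[r/2,r]$, and the lemma follows. Let $\vt<0$, $r_0\le1/2$, and let $\rho_*=\rho(r_0)$ be large. If $\rho>\rho_*/2$ on $[r_0,2r_0]$, then $\rho_*\le C$. Otherwise Lemma \ref{drop} gives $c\rho_*^\alpha r_0^{1-\vt}\le y(2r_0)\le Cr_0^2$, and again $\rho_*\le C$.
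\end{proof}

\subsection{Finite-time positivity}

Put $k=-\alpha p/(1+\alpha)\in[0,1/2]$ and $w(t)=\norm W_\infty$. Let $z(t)=\max|U|/r^k$ if $\vt<0$, and $z(t)=\max U_+/r^k$ if $\vt=0$. In both cases $|U|\le z+A$.

\begin{lemma}\label{vel}
With $r$ denoting a point where the respective maximum is attained,
\begin{equation}\label{wz}
w'\le\Big(C-\frac c{r^2}\Big)w,\qquad z'\le\Big(C-\frac c{r^2}\Big)z\quad\text{whenever }z\ge C(1+w^2).
\end{equation}
In particular, $w+z\le C(T)$.
\end{lemma}
\begin{proof}
In \eqref{CW} with exponent $0$, the numerator of the $1/r$ term is $-bV-(1-b)U$, where $b=(1-\sigma)\alpha/\nu\in[0,1]$. It is at most $Ar^\vt$. Since $\vt>-1$, this proves the first inequality.

In \eqref{CU}, our choice of $k$ gives $\alpha(k+p)Q-kU=-kV$. For $f=U$, we use $-kV\le kAr^\vt$ and $F-gQ\le w^2/r+C(f+r^\vt)$. The terms not containing $f$ are absorbed by the damping when $z\ge C(1+w^2)$. For $f=-U$ and $\vt<0$, we have $k>0$ and
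\[
f_t\le-\frac{cf}{r^2}+gf+\Big(g-\frac{kf}r\Big)V .
\]
If $z$ is large, then $kf/r\ge g$, so the last term is at most $kAr^{\vt-1}f$.
\end{proof}

\begin{lemma}\label{source}
Suppose that $w\le\bar w$ and $z+A\le\bar z$ on $[t_0,t_1)$. Put
\[
K(t)=1+\bar z+\sup_{t_0\le\tau\le t}\norm{Z(\tau)}_\infty .
\]
For every $\eta>0$ we have, on this interval,
\[
|\dot Z+gZ|\le(C_*\bar w^2+\eta)K+C'.
\]
Here $C_*$ is independent of $t_0$, $\bar w$, $\bar z$ and $\eta$, and both constants are independent of $t_1$.
\end{lemma}
\begin{proof}
We use a barrier near the center as in \cite[Lemma 4.4]{HLM}. Fix $t$ and let $\delta^{2j}=\ve/K(t)$. Since $2j\le1$, we have $r|U|\le\ve$ and $r|V|\le\ve$ on $(0,\delta]\times[t_0,t]$. Fix $\ve\in(0,1)$ so small that the brackets in \eqref{CU} and \eqref{CW}, with exponent $j$, are at most $-c/r^2$ on this set.

The maximum principle then gives $|W|/r^j\le C'+\bar w\delta^{-j}$ for $r\le\delta$. The same bound is clear for $r\ge\delta$. Thus $r^{-2j}W^2\le C'+2\bar w^2K/\ve$.

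If $\vt<0$, we also use $|F-gQ|\le C'/r$ for $r\le\delta$, and $|U|\le\bar zr^k$. The same argument gives $|U|/r^j\le C'(1+\delta^{k-j})$. Since $k>0$, this implies $r^{-2j}U^2\le\eta K+C'$. Now use \eqref{Veq}.
\end{proof}

\begin{proposition}\label{negglobal}
The solution is global.
\end{proposition}
\begin{proof}
Integrate the inequality of Lemma \ref{source} along particle paths, with $t_0=0$. Gronwall's inequality gives $K\le C(T)$, and hence $|Q|\le C(T)r^\vt$. Now $Q$ is the derivative of $\nu\int_1^\rho\xi^{\alpha-2}\dd\xi$, which tends to $-\infty$ as $\rho\to0$. Integrating from a point where $\rho=\bar\rho$, we get $\rho^{-1}\le C(T)$. If $T_*<\infty$, then \eqref{hyp} holds for $0<\eta<1+\vt$, which contradicts Proposition \ref{cont}.
\end{proof}

\subsection{The time-uniform lower bound of the density}

\begin{proposition}\label{neguniform}
The bounds \eqref{hyp} hold on $[0,\infty)$.
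\end{proposition}
\begin{proof}
By Lemmas \ref{bd}, \ref{upper} and \ref{decay}(i), $\mathcal E\to0$. Fix $\delta>0$ so small that $C-c/\delta^2\le-1$ in \eqref{wz}. Since $|\rho_r|\le C\sqrt\rho\,|Q|$, the density is bounded in $H^1(\delta,1)$. So $\rho\ge\bar\rho/2$ on $[\delta,1]$ for large $t$, and there $|u|\le CD^{1/2}$ by \eqref{hardy}.

We distinguish whether the maximum point in \eqref{wz} lies in $(0,\delta)$ or not. In both cases, for large $t$,
\[
w'\le-w+CD^{1/2},\qquad z'\le-z+CD^{1/2}\quad\text{whenever }z\ge C(1+w^2).
\]
Since $D$ is integrable, $w\to0$ and $z$ is bounded.

It follows that $(\log\rho)_r=Q/(\nu\kappa)\ge-Cr^\vt$. Thus $\rho(r)\le C\rho(\xi)$ for $r\le\xi$, and \eqref{hardy} gives $\mu|u|^2\le CD$. By Lemma \ref{decay}(ii), $\norm{\rho-\bar\rho}_2$ decays exponentially.

Given $\eta>0$, choose $t_0$ so large that $C_*\sup_{t\ge t_0}w^2\le\eta$. Lemma \ref{source} gives
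\begin{equation}\label{Ksmall}
|\dot Z+gZ|\le2\eta K+C_\eta\qquad(t\ge t_0).
\end{equation}
Hence $K\le C_\eta e^{2\eta t}$, and $\norm{\nabla\rho}_q\le C_\eta e^{2\eta t}$ for a fixed $q>2$. Taking $\eta$ small and interpolating, we get $\norm{\rho-\bar\rho}_\infty\to0$. Together with finite-time positivity, this gives $\rho\ge c$ and $g\ge g_0>0$ for all times. Finally, \eqref{Ksmall} with $\eta=g_0/4$ gives $K\le C+K/2$. So $|\nabla\rho|\le Cr^\vt$ uniformly in time.
\end{proof}

\section{Bulk viscosity above the BD value}\label{sec:pos}

In this section $0<\vt<1$. Then $\nu>1$, so the function $e=|U_r|+|U|/r$ satisfies $\int\mu e^2\dd x\le CD$. Since $\vt-p=(1-\alpha)(1-p)$ and $\alpha\ge1/2$,
\begin{equation}\label{pv}
0\le\vt-p\le1-\vt .
\end{equation}
We write
\[
\mathcal N=\int Q^2\dm,\qquad\mathcal D=\int\mu r^{-2\vt}\Big(U_r^2+W_r^2+\frac{|u|^2}{r^2}\Big)\dd x .
\]
Except in Subsection \ref{sec:positivity}, $\sigma\in[0,1]$ is arbitrary.

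\subsection{A space-time estimate for the pressure}

Let $N_0=\sup_t\int(\rho|u|^2+2P)\dd x$ and $N\ge\max\{a,2N_0\}$. Set
\[
\Lambda=r^2P,\qquad\psi=(\Lambda-N)_+,\qquad h(t)=\int\mu^{-3}r^{-4}\psi^2\dd x .
\]
Where $\psi>0$ we have $\rho\ge r^{-2/\gamma}\ge1$. Since $|\dot\Lambda|\le C\Lambda e$,
\begin{equation}\label{psidot}
\frac{\psi^2}\Lambda\le\psi\le\Lambda,\qquad\Big|(\partial_t+U\partial_r)\frac{\psi^2}\Lambda\Big|\le C\psi e .
\end{equation}

\begin{lemma}\label{press}
We have $\int_0^Th\dd t\le C$.
\end{lemma}
\begin{proof}
Let $I=\int_0^r\rho U\xi^2\dd\xi$. Multiply the radial equation by $r^2$ and integrate from the center. This gives the virial identity
\[
\Lambda+\dot I=\int_{B_r}(\rho|u|^2+2P)\dd x+\nu\mu r^2\Big(U_r+\frac{pU}r\Big)-\nu(1+p)\int_{B_r}\mu\,\divg u\dd x .
\]
By \eqref{energy} and H\"older's inequality, $\int_{B_r}\mu\dd x\le Cr^{2-2\alpha/\gamma}$ and $|I|\le Cr^{2-1/\gamma}$. So, where $\psi>0$,
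\[
\frac\Lambda2\le-\dot I+C\mu r^2e+CD^{1/2}r^{1-\alpha/\gamma},\qquad|I|\le Cr^2\rho^{1/2}\le Cr^2\mu .
\]
Multiply the first inequality by $\omega=\mu^{-3}r^{-4}\psi^2/\Lambda$ and integrate. By \eqref{psidot}, $|\dot\omega+\omega\,\divg u|\le C\mu^{-3}r^{-4}\psi e$. Therefore
\[
\frac h2+\ddt\int I\omega\dd x\le C\int\mu^{-2}r^{-2}\psi e\dd x+CD^{1/2}\int\mu^{-3}r^{-3-\alpha/\gamma}\psi\dd x\le C(hD)^{1/2}.
\]
In the last step we used Cauchy--Schwarz. For the first integral we also used $\mu\ge1$, and for the second we used $\mu^{-3}r^{-2-2\alpha/\gamma}\le r^{-2+4\alpha/\gamma}\in L^1(\Omega)$, both on $\{\psi>0\}$. Since $|\int I\omega\dd x|\le C\int P\dd x\le C$, the lemma follows from \eqref{energy}.
\end{proof}

\subsection{A moment of the inward velocity}

\begin{lemma}\label{inward}
There are constants $m>2$ and $c_1,C_1>0$ with the following property. For each $z_0\in(0,1)$ there are $N$ and a function $\mathcal G(t)\ge0$, independent of $T$, such that
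\begin{align*}
&\mathcal G'+c_1\int_{\{rU_-\ge4z_0\}}(rU_-)^{m-1}\frac{|u|^2}{r^2}\dm\\
&\qquad\le C_1z_0^{m-2}\mathcal D+C(h+D)\Big(1+\mathcal G+\int U^2\dm\Big).
\end{align*}
Only the constant $C$ depends on $z_0$.
\end{lemma}
\begin{proof}
\emph{The exponent.} We choose $m>2+2\vt$ such that
\begin{equation}\label{mchoice}
\big((1-p)(m-2)-2\vt\big)^2<4(m-1)(1-p^2).
\end{equation}
For $p>0$, take $m-2=2\vt/(1-p)$. For $p\le0$, \eqref{pv} gives $p^2+\vt^2<1$, so any $m$ slightly larger than $2+2\vt$ will do. Put $b=1-(2+2\vt)/m\in(0,1)$.

\emph{The corrector.} Split $P=P^\sharp+P^\flat$ with $P^\sharp=\psi^2/(r^2\Lambda)$. Then $0\le P^\flat\le\min\{P,2Nr^{-2}\}$, and hence
\begin{equation}\label{flat}
P^\flat\le C_N\,\mu r^{-2+2\alpha/\gamma}.
\end{equation}
Define
\[
\phi=\frac{r^{-p}}\nu\int_r^1\xi^p\,\frac{P^\sharp}\mu\dd\xi\ge0,\qquad Y=U+\phi .
\]
Since $r^{1-p}\xi^p\le\xi$ for $\xi\ge r$, we have $r\phi\le\int P^\sharp/\mu\dd x\le CN^{-\alpha/\gamma}$. We fix $N$ so large that $r\phi\le bz_0/2$. From $\nu\mu(\phi_r+p\phi/r)=-P^\sharp$ we obtain
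\[
\nu\mathcal L_p\phi=-P^\sharp_r-(1-p)\frac{P^\sharp}r-\nu(1-p^2)\frac{\mu\phi}{r^2}\le-P_r^\sharp .
\]
Consequently,
\begin{equation}\label{Yeq}
\rho\dot Y\ge\nu\mathcal L_pY-P^\flat_r+\rho F+\rho\dot\phi .
\end{equation}
For any $f$, the material derivative of $\int_r^1f\dd\xi$ is $\int_r^1(\dot f+fU_\xi)\dd\xi$. Thus \eqref{psidot} gives
\begin{equation}\label{phidot}
\Big|\dot\phi+\frac{pU\phi}r\Big|\le\frac Cr\int\frac{\psi e}{\mu|x|^2}\dd x\le\frac Cr(hD)^{1/2}.
\end{equation}

\emph{The functional.} Let
\[
z=-rY,\qquad H(z)=(z-z_0)_+^m,\qquad\mathcal G=\int r^{-2}H(z)\dm .
\]
The set $\{z>z_0\}$ stays away from $r=0$ and $r=1$. On it, $U<0$ and $z\le rU_-\le2z$. We have
\[
\mathcal G'=\int\frac U{r^3}\big(zH'-(2+2\vt)H\big)\dm-\int\varphi\,\rho\dot Y\dd x,\qquad\varphi=r^{-1-2\vt}H'(z).
\]
We insert \eqref{Yeq} and estimate the terms in turn.

Since $zH'-(2+2\vt)H\ge bzH'$, the first integral is at most $-b\int r^{-3}U_-zH'\dm$. Half of it absorbs the contribution of $pU\phi/r$ in \eqref{phidot}, because $r\phi\le bz/2$. The other half and the centrifugal term together are at most
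\[
-c\int r^{-2}H'|u|^2\dm,
\]
with $c$ independent of $z_0$. Where $rU_-\ge4z_0$ we have $z-z_0\ge rU_-/2$, so this gives the integral on the left-hand side of the lemma. As $H'\le C(H+r^2U^2)$, the rest of $\dot\phi$ contributes at most $C(hD)^{1/2}(\mathcal G+\int U^2\dm)$.

Put $\zeta=rz_r$. By \eqref{weak}, the viscous term equals $-\nu\int\mu r^{-4-2\vt}\mathcal Q\dd x$, where
\[
\mathcal Q=H''\zeta^2-\big[(1-p)zH''+(1+2\vt-p)H'\big]\zeta+2(1-p)(1+\vt)zH' .
\]
Here $H'=\tau zH''/(m-1)$ with $\tau=1-z_0/z$. Thus $\mathcal Q/H''$ is a quadratic form in $(\zeta,z)$ whose coefficients depend continuously on $\tau\in[0,1]$. At $\tau=1$ it is positive definite exactly when
\[
\big((1-p)m+2\vt\big)^2<8(m-1)(1-p)(1+\vt),
\]
which is a rearrangement of \eqref{mchoice}. So it is uniformly positive definite when $z/z_0$ exceeds a fixed constant. For smaller $z$ we have $H''\le Cz_0^{m-2}$. Therefore, with constants independent of $z_0$,
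\[
\mathcal Q\ge cH''(\zeta^2+z^2)-Cz_0^{m-2}r^2U^2 .
\]
The negative part gives the term $C_1z_0^{m-2}\mathcal D$.

Finally, by \eqref{flat} and $H'\le zH''$,
\begin{align*}
\int\varphi P^\flat_r\dd x&=-\int P^\flat r^{-2-2\vt}(H''\zeta-2\vt H')\dd x\\
&\le C\int\mu r^{-4-2\vt}H''\,r^{2\alpha/\gamma}(|\zeta|+z)\dd x .
\end{align*}
Where $r^{2\alpha/\gamma}\le\ve z$, with $\ve$ small, this is absorbed by the positive part of $\mathcal Q$. On the rest of $\{z>z_0\}$, we have $z\le1/\ve$, $r\ge c$ and $U_-\ge z_0$. There Young's inequality leaves at most $C\int\mu U^2\dd x\le CD$.
\end{proof}

\subsection{An upper bound for the density}

\begin{lemma}\label{sup}
For every function $f(r)$ with finite right-hand side,
\begin{equation}\label{supf}
\min\{1,\rho\}^{2\alpha-1}\mu f^2\le C(1+r^{2\vt}\mathcal N)\int\mu\Big(f_r^2+\frac{f^2}{r^2}\Big)\dd x .
\end{equation}
Moreover, $\int r^{-2\vt}P\dd x\le C(1+\mathcal N)$ and $\log\rho\le C(1+\mathcal N^{1/2})$.
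\end{lemma}
\begin{proof}
Fix $r$ and put $\ell=\ve r\min\{1,\rho(r)\}^{2\alpha-1}/(1+r^{2\vt}\mathcal N)$, with $\ve\le1/2$. Then
\[
\int_{r-\ell}^r\sqrt\rho\,|Q|\dd\xi\le C(\ell/r)^{1/2}r^\vt\mathcal N^{1/2}.
\]
If $\ve$ is small, \eqref{logrho} and continuity show that $\rho$ stays within a factor $2$ of $\rho(r)$ on $[r-\ell,r]$. Now \eqref{supf} follows from $f(r)^2\le2\int_{r-\ell}^r(f^2/\ell+\ell f_\xi^2)\dd\xi$.

By \eqref{logrho}, the oscillation of $(\log\rho)_+$ on $[0,r]$ is at most $Cr^\vt\mathcal N^{1/2}$. Taking $r=1$ gives the last assertion. Taking $r=r_*=(1+\mathcal N)^{-1/(2\vt)}$ and using \eqref{energy} gives $P\le Cr_*^{-2}$ on $[0,r_*]$. Hence $\int r^{-2\vt}P\dd x\le Cr_*^{-2\vt}$.
\end{proof}

\begin{proposition}\label{posupper}
We have
\[
\rho\le C,\qquad\mathcal N+\int r^{-2\vt}|\nabla\rho|^2\dd x\le C,\qquad\int_0^T\mathcal D\dd t\le C .
\]
\end{proposition}
\begin{proof}
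Let $\tau=s\vt+\ve$ and $c_2=(1+s)/((1-\vt)\tau)$. For small $\ve>0$ we have $(\tau-s)^2+\vt^2<1$ and $c_2\ge3\ge1+1/\alpha$. Define
\[
\mathcal F=\int\big(V^2+\alpha^{-1}U^2+c_2W^2\big)\dm,
\]
so that $\mathcal N\le C\mathcal F$. Add \eqref{I1}, $\alpha^{-1}$ times \eqref{I2}, and $c_2$ times \eqref{I3}. Since $2\nu/\alpha=4/(1-\vt)$ and $1+\sigma=2/(1+s)$, the viscous terms combine to
\[
-\int\mu r^{-2\vt}\Big[\frac\nu\alpha\mathfrak q_{p-\vt}(U)+c_2(1+\sigma)\mathfrak q_{\tau-s}(W)\Big]\dd x\le-c\mathcal D .
\]
Here $(p-\vt)^2+\vt^2<1$ by \eqref{pv}. The cubic terms are
\[
-\int\frac Ur\Big[\vt\Big(1+\frac1\alpha\Big)U^2+\Big(c_2(1+\vt)-1-\frac1\alpha\Big)W^2\Big]\dm,
\]
and both coefficients in the bracket are nonnegative. The pressure terms are $-\int gQ(Q+(1+1/\alpha)U)\dm$. Hence
\begin{equation}\label{Fineq}
\mathcal F'+c\mathcal D\le C\int\frac{U_-}r|u|^2\dm+C\int gU^2\dm .
\end{equation}

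On $\{\rho>1\}$, \eqref{supf} gives $\rho^{1-\alpha}U^2\le\mu U^2\le C(1+r^{2\vt}\mathcal F)D$. By Young's inequality, \eqref{energy} and Lemma \ref{sup},
\begin{align*}
\int_{\{\rho>1\}}\frac{U_-}r|u|^2\dm&\le\ve\mathcal D+C_\ve\int_{\{\rho>1\}}\rho^{1-\alpha}U^2|u|^2\dm\le\ve\mathcal D+C_\ve D\mathcal F,\\
\int_{\{\rho>1\}}gU^2\dm&\le C\int_{\{\rho>1\}}r^{-2\vt}P\,\rho^{1-\alpha}U^2\dd x\le CD(1+\mathcal F).
\end{align*}
On $\{\rho\le1\}$ we have $\rho\le\mu$, so the last integral in \eqref{Fineq} contributes at most $CD$. Also, for $\eta>0$,
\[
\int_{\{\rho\le1\}}\frac{U_-}r|u|^2\dm\le\eta\mathcal D+\eta^{2-m}\int_{\{rU_-\ge\eta\}}(rU_-)^{m-1}\frac{|u|^2}{r^2}\dm .
\]
Fix $\ve$ and $\eta$ small. Then apply Lemma \ref{inward} with $z_0\le\eta/4$, and add $C\eta^{2-m}$ times its inequality to \eqref{Fineq}. The resulting error $C(z_0/\eta)^{m-2}\mathcal D$ is absorbed if $z_0$ is small. Thus $\Phi=\mathcal F+C\eta^{2-m}\mathcal G$ satisfies
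\[
\Phi'+c\mathcal D\le C(h+D)(1+\Phi).
\]
By \eqref{energy} and Lemma \ref{press}, $\Phi$ and $\int_0^T\mathcal D\dd t$ are bounded independently of $T$. Lemma \ref{sup} now gives $\rho\le C$, and then $|\rho_r|\le C\sqrt\rho\,|Q|$.
\end{proof}

\subsection{Finite-time positivity}\label{sec:positivity}

If $\alpha=1/2$, then \eqref{logrho} and the bound for $\mathcal N$ control the oscillation of $\log\rho$, so $\rho\ge c$. We now assume that $\alpha>1/2$. By Proposition \ref{posupper}, $\kappa\ge c$ and $g\le C$, and the left-hand side of \eqref{supf} can be replaced by $\rho^{3\alpha-1}f^2$.

\begin{lemma}\label{serrin}
For each $\ve>0$, the function $S_\ve(t)=\sup_r(U_-/r-\ve\kappa/r^2)_+$ satisfies $\int_0^TS_\ve\dd t\le C_\ve(T)$.
\end{lemma}
\begin{proof}
\emph{The case $p<0$.} Here $\alpha<1$ and $|p|<(1-\alpha)/\alpha$. Let $n=2(3\alpha-1)/(1-\alpha)>2$. Then $p^2n^2<4(n-1)$, because
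\[
\alpha^2(7\alpha-3)-(3\alpha-1)^2(1-\alpha)=(2\alpha-1)(8\alpha^2-5\alpha+1)>0 .
\]
Test the radial equation by $-U_-^{n-1}$. The centrifugal term has a favorable sign. The viscous form is $U_-^{n-2}[(n-1)U_r^2+pnU_rU/r+U^2/r^2]$, and the bracket is positive definite. With $D_n=\int\mu U_-^{n-2}e^2\dd x$ and $P\le C\mu$, we get
\[
\frac1n\ddt\int\rho U_-^n\dd x+cD_n\le C\int\mu U_-^{n-2}e\dd x\le\frac c2D_n+C .
\]
So $\int_0^TD_n\dd t\le C(T)$. By \eqref{supf} with $f=U_-^{n/2}$, we have $U_-^2/\kappa\le CD_n^{2/n}$. It remains to note that $S_\ve\le\sup U_-^2/(4\ve\kappa)$.

\emph{The case $p\ge0$.} Since $p<1$, it suffices to prove that $X=-r^pU\le C(T)$. We use De Giorgi's method. For $l\ge l_0=1+\norm{X(0)}_\infty$, put $X_l=(X-l)_+$ and test the radial equation by $-r^{-p}X_l$. This gives
\begin{align*}
&\frac12\ddt\int\rho r^{-2p}X_l^2\dd x+\nu\int\mu r^{-2p}\Big[(X_l)_r^2+(1-p^2)\frac{XX_l}{r^2}\Big]\dd x\\
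&\qquad+\int\Big[pl\rho r^{-2p-1}U_-+r^{-p}\rho F+(1-p)r^{-p-1}P\Big]X_l\dd x=-\int r^{-p}P(X_l)_r\dd x .
\end{align*}
The third integral is nonnegative. Let
\[
E_l=\int\rho r^{-2p}X_l^2\dd x,\qquad\widetilde D_l=\int\mu r^{-2p}\Big((X_l)_r^2+\frac{X_l^2}{r^2}\Big)\dd x .
\]
By Young's inequality,
\[
\mathcal U(l):=\sup_{t\le T}E_l+\int_0^T\widetilde D_l\dd t\le C\int_0^T\!\!\int_{\{X>l\}}\rho^{2\gamma-\alpha}\dd x\dd t\le CT .
\]

Suppose that $(\alpha,\gamma)\ne(1,1)$, and put $\eta=\min\{1,(2\gamma-\alpha-1)/(3\alpha-1)\}>0$. By \eqref{supf}, $\rho^{3\alpha-1}X_l^2\le C\widetilde D_l$. So, for $l'>l$,
\begin{align*}
\int_{\{X>l'\}}\rho^{2\gamma-\alpha}\dd x&\le\frac C{(l'-l)^{2+2\eta}}\int\rho X_l^2\,(\rho^{3\alpha-1}X_l^2)^\eta\dd x\\
&\le\frac{CE_l\widetilde D_l^{\,\eta}}{(l'-l)^{2+2\eta}} .
\end{align*}
Thus $\mathcal U(l')\le C(T)(l'-l)^{-2-2\eta}\,\mathcal U(l)^{1+\eta}$. Iterating along $l_i=l_0+d(1-2^{-i})$, with $d=C(T)$ large, gives $\mathcal U(l_0+d)=0$.

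If $\alpha=\gamma=1$, then $g$ is constant. Consider a maximum of $X+gr^{1+p}/(1+p)$ whose value exceeds $g$. It is interior, and there
\[
U<0,\qquad U_r+pU/r=g,\qquad U_{rr}+U_r/r-U/r^2\ge0 .
\]
The terms containing $Q$ in the radial equation cancel, and so $U_t\ge-UU_r\ge0$. Hence this maximum does not increase, and $X\le C$.
\end{proof}

\begin{proposition}\label{pospos}
If $\sigma>0$, then $\rho^{-1}\le C(T)$.
\end{proposition}
\begin{proof}
We write $S$ for $S_\ve$ with a sufficiently small $\ve$.

\emph{The swirl.} Since $\sigma>0$, we have $s<1$. With exponent $s$, the bracket in \eqref{CW} contains no $Q$ and is at most $CS$. Hence $|W|\le C(T)r^s$. This is the only step that needs $\sigma>0$.

\emph{The positive part of $V$.} Let $K(t)=1+\sup_{\tau\le t}\norm{Z_+(\tau)}_\infty$. We claim that
\begin{equation}\label{WK}
r^{-2j}W^2\le C(T)K(t).
\end{equation}
This is clear if $j\le s$. Otherwise, fix $t$ and put $\delta^{2j}=\ve_1/K(t)$. On $(0,\delta]\times[0,t]$ we have $Q/r\le\ve_1/r^2+U_-/r$. For a small fixed $\ve_1$, the bracket in \eqref{CW} with exponent $j$ is then at most $CS$. The maximum principle gives $|W|/r^j\le C(T)\delta^{-j}$ for $r\le\delta$. The same bound is clear for $r\ge\delta$, and the claim follows.

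Since $gU-\vt U^2/r\le Cr$, \eqref{Veq} and \eqref{WK} give $\dot Z+gZ\le C(T)K$. By Gronwall's inequality, $K\le C(T)$. As $2j\ge1$, we conclude that
\[
Q\le C(T)+U_-,\qquad F\le C(T).
\]

\emph{The radial velocity.} Choose $k\in[j,1)$ with $k+p>0$, and let $z=\max|U|/r^k$. At a maximum point with $f=-U$, \eqref{CU} gives
\[
f_t\le-cf/r^2+C(T)(1+S)f+C(T).
\]
At a maximum point with $f=U$, the coefficient $\alpha(k+p)f/r-g$ of $Q$ is nonnegative when $z$ is large. Since $Q\le C(T)$ at that point, the same inequality holds. Thus $z'\le C(T)(1+S)z$ whenever $z\ge C(T)$, and so $|U|\le C(T)r^j$.

\emph{Conclusion.} The source in the equation for $Z$ is now bounded, so $|Q|\le C(T)$. The lower bound for $\rho$ follows as in Proposition \ref{negglobal}.
\end{proof}

\subsection{The time-uniform lower bound of the density}

\begin{proposition}\label{posuniform}
If $T_*=\infty$, then \eqref{hyp} holds.
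\end{proposition}
\begin{proof}
By Proposition \ref{posupper}, $\int\rho|u|^2\dd x\le C\mathcal D$ is integrable in time. So $\norm{\rho-\bar\rho}_2\to0$ by Lemma \ref{decay}(i). The bound for $\int r^{-2\vt}|\nabla\rho|^2\dd x$ makes the functions $\rho(\cdot,t)$ equicontinuous on $[0,1]$. Hence $\rho\to\bar\rho$ uniformly. On each bounded time interval, $\rho$ is continuous and positive.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{rest}]
Condition (b) means that $\vt\le0$. In this case Theorem \ref{main} follows from Propositions \ref{negglobal}, \ref{neguniform} and \ref{cont}.

Let $\vt>0$. Proposition \ref{posupper} gives all of \eqref{hyp} except the lower bound for $\rho$. By Proposition \ref{cont}, $T_*<\infty$ is possible only if $\inf\rho=0$. If $T_*=\infty$, then \eqref{concl} follows from Propositions \ref{posuniform} and \ref{cont}. This proves Theorem \ref{rest}. Under (a) or (c), Subsection \ref{sec:positivity} excludes vacuum in finite time, which completes the proof of Theorem \ref{main}.
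\end{proof}

\section{Vacuum formation for \texorpdfstring{$\alpha>1$}{alpha > 1}}\label{sec:blow}

Equations \eqref{mom}, \eqref{Veq} and \eqref{CU} remain valid for $\alpha>1$, and now $\kappa_r=(\alpha-1)Q/\nu$.

\begin{proof}[Proof of Theorem \ref{blow}]
\emph{The data.} For small $\ve>0$, choose a smooth function $0\le\zeta\le1$ on $[0,1]$ that vanishes on $[0,1-\ve]$ and satisfies $\zeta(1)=1$ and $\zeta'(1)=0$. Set
\[
W_0=0,\qquad U_0=-r(1-\zeta),\qquad\rho_0^{\alpha-1}=\ve+\frac{\alpha-1}\nu\int_r^1\xi\,\zeta\dd\xi .
\]
Then $V_0=-r$ and $\ve\le\rho_0^{\alpha-1}\le C\ve$. The compatibility condition is $\nu\ve\zeta''(1)=-g(\rho_0(1))$, which we can also impose. The solution has $W\equiv0$. The constants below are independent of $\ve$.

\emph{Short-time bounds.} Put $B(t)=\norm{U/r}_\infty+\norm{V/r}_\infty$. By \eqref{Veq},
\begin{equation}\label{Vr}
(\partial_t+U\partial_r)\frac Vr=-\frac{UV}{r^2}+\Big(\frac{\vt U}r-g\Big)\frac Qr .
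\end{equation}
In particular, $B$ is locally bounded on $[0,T_*)$. As long as $\rho\le1$, we have $g\le C$, because $\gamma\ge\alpha$. We integrate \eqref{Vr}, apply \eqref{CU} without its viscous term, and let $k\uparrow1$. This gives
\[
B(t)\le2+C\int_0^t(B+B^2)\dd\tau .
\]
So there is $T_1\in(0,1]$, independent of $\ve$, such that $B\le3$ and $V\le-r/2$ for $t\le T_1$, as long as $\rho\le1$. On that interval $|\kappa_r|\le C$, while the total mass tends to $0$ with $\ve$. Hence $\rho\le1/2$ there if $\ve$ is small. By continuity, all these bounds hold for $t\le T_1$ with $t<T_*$.

\emph{Comparison.} Suppose that $T_*>T_1$. The outer mass $M=\int_r^1\rho\xi\dd\xi$ satisfies $M_t=r\rho(V-Q)$. Define
\[
\varrho=\Big[\frac{\alpha-1}{8\nu}\Big(1+\frac{T_1}{32}-\frac t{16}-r^2\Big)_+\Big]^{1/(\alpha-1)},\qquad\Psi=\int_r^\infty\varrho\,\xi\dd\xi .
\]
Then $\Psi\in C^1$ and $\Psi_t=-\varrho/32$. For small $\ve$, $\Psi$ exceeds the total mass at $t=0$ and at $r=1/2$. At $r=1$ we have $M=0\le\Psi$.

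Let $\eta>0$, and suppose that $M$ touches $\Psi+\eta$ for the first time at a point of $(1/2,1)\times(0,T_1]$. There $\varrho=\rho>0$ and $\rho_r\ge\varrho_r$, so $Q\ge-r/4$. Hence
\[
M_t\le-r^2\varrho/4\le-\varrho/16<\Psi_t,
\]
which is impossible. Thus $M\le\Psi$ on $[1/2,1]\times[0,T_1]$. But $\Psi(\cdot,T_1)$ vanishes near $r=1$, which contradicts $\rho>0$. Therefore $T_*\le T_1$.

If $\rho$ were bounded below on $[0,T_*)$, then $\nabla\rho$ would be bounded. In the proof of Proposition \ref{cont}, the restriction \eqref{range} is needed only in Step 2, and on a finite time interval that step serves only to bound $\nabla\rho$ in $L^q$. The other steps would therefore extend the solution beyond $T_*$. Hence $\inf\rho=0$.
\end{proof}

\end{document}
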